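\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thn}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{Thurston compactification of spaces of stability conditions on abelian surfaces and threefolds}
\author{Claude}
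\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the compactification by mass functions, proposed by Bapat, Deopurkar and Licata, of the space of Bridgeland stability conditions on any complex abelian surface, and of its main component on any polarized abelian threefold. It is equivariantly isomorphic to a Satake compactification, and it is a closed ball whose interior is the space of stability conditions modulo $\C$. We then describe the stratification of the boundary.
\end{abstract}

\section*{Introduction}

Thurston compactified Teichm\"uller space by recording the projective class of the lengths of all closed curves. The result is a closed ball on which the mapping class group acts (see~\cite{FLP}). Haettel~\cite{Ha} carried out the same construction for spaces of marked lattices. There the square of a length function is a quadratic form, which is determined by its values at integer points. It follows that the Thurston compactification is a Satake compactification, that is, a closure in the projectivized cone of positive semidefinite forms.

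Bapat, Deopurkar and Licata~\cite{BDL} proposed an analogue for a component $\Sigma$ of the space of stability conditions on a triangulated category. If $\sigma\in\Sigma$ has central charge $Z$, the \emph{mass} of an object $E$ is $m_\sigma(E)=\sum_j|Z(E_j)|$, where the $E_j$ are the Harder--Narasimhan factors of $E$. Let $S$ be the set of isomorphism classes of nonzero objects, and consider
\[
\mu:\Sigma/\C\longrightarrow \P(\R_+^{S}),\qquad \sigma\longmapsto [\,E\mapsto m_\sigma(E)\,].
\]
The closure of the image of $\mu$ is the \emph{Thurston compactification} $\ov{\Sigma}^{\mathcal T}$. The problem is to describe it, and to decide whether $\mu$ identifies $\Sigma/\C$ with the interior of a closed ball.

This holds for the $2$-Calabi--Yau categories of types $A_2$ and $\widehat A_1$~\cite{BDL}, for curves of positive genus~\cite{KKO}, and for analytic K3 surfaces with trivial Picard group~\cite{De}. It fails for the projective line~\cite{KKO}. In all the positive cases just listed, $\Sigma/\C$ has real dimension $2$. For abelian surfaces, the closest earlier work is that of Polishchuk~\cite{Po2}. He attaches mass functions to boundary t-structures, and shows that they belong to $\ov{\Sigma}^{\mathcal T}$. We determine the whole compactification.

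\begin{thn}
Let $A$ be a complex abelian surface of Picard number $\rho$, and let $\Sigma$ be Bridgeland's component of $\Stab(A)$. Then $\ov{\Sigma}^{\mathcal T}$ is a closed ball of dimension $2\rho+2$, and $\mu$ is a homeomorphism onto its interior.

The same holds, with a ball of dimension $6$, for the Bayer--Macr\`\i--Stellari component of any polarized abelian threefold.
\end{thn}

The proof follows the idea of~\cite{Ha}. A central charge maps a lattice $\Lambda$ to the Euclidean plane $\C$, so it defines a degenerate marked lattice, with length function $u\mapsto|Z(u)|$. We call the closure of the classes of the quadratic forms $|Z|^2$ the \emph{Satake compactification} $\ov{\Sigma}^{\mathcal S}$.

\begin{thn}
In both cases, $\ov{\Sigma}^{\mathcal T}$ and $\ov{\Sigma}^{\mathcal S}$ are isomorphic, equivariantly under autoequivalences. A point of $\ov{\Sigma}^{\mathcal T}$ is determined by the masses of line bundles.
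\end{thn}

For a surface, this ball is the quotient by a complex reflection of the closed bounded symmetric domain of $\mathrm{SO}(2,\rho+1)$. For a threefold, it is the third symmetric power of a closed disc.

The difficulty, which does not arise for lattices, is that the mass of an unstable object is not the length of its class. Its Harder--Narasimhan filtration may change infinitely often on the way to the boundary, and we must show that the limiting mass depends only on the limiting charge. We write the mass as an average of \emph{projected masses}, each of which is a locally convex function of one real charge. We then prove that every nonnegative homogeneous locally convex function on the cone of real charges extends continuously to the closure of that cone.

Several ingredients come from elsewhere. Projected masses appear in~\cite{Po2}, and are related to the Chern degree functions of~\cite{LR}. Real charges and their link with interlacing polynomials are studied by Li~\cite{Li}. Our local formula for projected masses is the support function of a Harder--Narasimhan polytope in the sense of~\cite{BKT}. The operators $1+t\delta$ used in the extension argument are those of Nuij~\cite{Nu}.

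Finally, we describe the strata of the boundary, and we compute the mass function at the large volume point.

\begin{thn}
In both cases, the boundary point with charge $\rk$ is the class of the function $E\mapsto\sum_j\rk\cH^j(E)$.
\end{thn}

The proofs apply to a polarized abelian variety of any dimension, provided it has a component as in Section~\ref{sec:proj}. We do not prove that such a component exists in dimension at least $4$, and we do not treat categories with spherical objects.

The first section contains the convex geometry. In the second we study the Satake compactification, and in the third the projected masses. The two compactifications are compared in the fourth section, and the last one is about the boundary.

\section{A little convex geometry}\label{sec:convex}

Let $A$ be a complex abelian variety of dimension $n$, with an ample class $H$. We treat two cases together. In each of them we have a subgroup $N\subset\NS(A)$, a lattice $\Lambda$, and a class map $v:K_0(A)\to\Lambda$. Put $V=\Hom(\Lambda,\R)$ and $Z_0=-\int e^{-iH}\ch\in V_\C$. For $\beta\in N_\R$, we write $e^\beta\in\Lambda_\R$ for the class of a formal line bundle with first Chern class $\beta$. The classes $e^\beta$, for $\beta$ in any nonempty open subset of $N_\R$, span $\Lambda_\R$.

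\medskip
\noindent\textbf{Case (S).} Here $n=2$, the group $N=\NS(A)$ has rank $\rho$, $\Lambda=\Z\oplus N\oplus\Z$ and $v=\ch$. The Mukai form $q(r,c,s)=c^2-2rs$ has signature $(2,\rho)$. We denote its bilinear form by $\langle\cdot,\cdot\rangle$ and use it to identify $V$ with $\Lambda_\R$. The set of $Z\in V_\C$ such that $\Re Z$ and $\Im Z$ span a positive definite plane has two components, exchanged by conjugation. Let $\Omega$ be the one containing $Z_0$, and put
\[
\cR=\{x\in V: q(x)>0\}.
\]

\noindent\textbf{Case (P).} Here $n\geq1$, $N=\Z H$, and $\Lambda$ is the image of
\[
v=(H^n\ch_0,\,H^{n-1}\ch_1,\dots,\ch_n).
\]
We identify $x\in V$ with the polynomial $t\mapsto x(e^{tH})$, regarded as a real binary form of degree $n$. Let $\Omega\subset V_\C$ be the set of forms with all $n$ roots in the open upper half-plane. It contains $Z_0$, which is a multiple of $(t-i)^n$. Let $\cR\subset V$ be the set of forms with $n$ distinct roots in $\P^1(\R)$. Both sets are preserved by $\mathrm{SL}_2(\R)$.

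\medskip
In both cases $\Omega$ is open, connected and stable under $\C^*$, and $\cR$ is an open cone. In general $\cR$ is not convex.

\begin{lem}\label{lem:fibres}
The map $Z\mapsto\Im Z$ sends $\Omega$ onto $\cR$, and its fibres are convex.
\end{lem}

\begin{proof}
In case (S), clearly $\Im\Omega\subset\cR$. Let $x\in\cR$. Then $x^\perp$ has signature $(1,\rho)$. The vectors $y$ and $x$ span a positive plane if and only if the projection of $y$ to $x^\perp$ lies in one of two opposite open convex cones. Replacing $y$ by $-y$ replaces $Z=y+ix$ by $-\ov Z$. So exactly one of the two cones corresponds to $\Omega$.

In case (P), let $Z\in\Omega$. Along the real line, the argument of $Z$ has positive derivative and total variation $n\pi$. Hence $\Im Z\in\cR$. Now fix $x\in\cR$, and choose the coordinate $t$ so that its roots $r_1,\dots,r_n$ are finite. If $y+ix\in\Omega$, then $y(r_j)x'(r_j)>0$ for all $j$. Conversely, these inequalities say that $y+ix$ has no root in $\P^1(\R)$ and crosses the real axis exactly $n$ times, always counterclockwise. Its argument then varies by $n\pi$, so all its roots are in the upper half-plane. The inequalities are linear in $y$, and $y=x'$ satisfies them.
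\end{proof}

\begin{lem}\label{lem:nuij}
For every nonzero $x_0\in\ov\cR$ there is an endomorphism $\delta$ of $V$ such that the maps $T_s=1+s\delta$ have the following properties.
\begin{enumerate}
\item[(i)] $T_s\cR\subset\cR$ for all $s\in\R$.
\item[(ii)] $T_{s_1}\cdots T_{s_n}x_0\in\cR$ for all nonzero real numbers $s_1,\dots,s_n$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (S), choose an isotropic vector $e$ with $\langle x_0,e\rangle\neq0$. Since $e^\perp/e$ has signature $(1,\rho-1)$, there is $h\in e^\perp$ with $q(h)=1$. Put $\delta x=\langle x,e\rangle h-\langle x,h\rangle e$. Then
\[
q(T_sx)=q(x)+s^2\langle x,e\rangle^2,\qquad \langle T_sx,e\rangle=\langle x,e\rangle ,
\]
which gives both properties.

In case (P), all the roots of $x_0$ are in $\P^1(\R)$. Choose the coordinate $t$ so that they are finite, and put $\delta=d/dt$. Let $x$ be a nonzero polynomial whose roots are real, say $r_1,\dots,r_k$ with multiplicities $m_1,\dots,m_k$. For $s\neq0$, the polynomial
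\[
T_sx=x\Big(1+s\sum_j\frac{m_j}{t-r_j}\Big)
\]
has the same degree as $x$. It vanishes to order $m_j-1$ at $r_j$. It has $k$ further simple real roots, one between any two consecutive $r_j$ and one in an unbounded interval. So $T_s$ preserves $\cR$, and it lowers the largest multiplicity by one whenever that multiplicity exceeds one.
\end{proof}

\begin{pro}\label{pro:extension}
Let $f:\cR\to\R_+$ be locally convex and positively homogeneous of degree one. Then $f$ extends continuously to $\ov\cR$.
\end{pro}

\begin{proof}
The function $f$ is continuous, and it is convex on every line contained in $\cR$. Fix a nonzero $x_0\in\ov\cR$, and take $T_s$ from Lemma~\ref{lem:nuij}.

By (i), for $x\in\cR$ the function $s\mapsto f(T_sx)$ is convex on $\R$. So $f(x)\leq\max_\pm f(T_{\pm1}x)$. Repeating this $n$ times gives
\[
f(x)\leq\max_{s_1,\dots,s_n=\pm1}f(T_{s_1}\cdots T_{s_n}x).
\]
By (ii), the points on the right stay in a compact subset of $\cR$ when $x$ is near $x_0$. So $f$ is bounded near $x_0$. As $x_0$ is arbitrary, compactness of the unit sphere of $\ov\cR$ gives a constant $C$ with
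\begin{equation}\label{eq:bound}
f(x)\leq C\|x\|\qquad(x\in\cR).
\end{equation}
In particular $f$ tends to $0$ at the origin.

A convex function $g:[-1,1]\to[0,C']$ satisfies $|g(s)-g(0)|\leq C'|s|$. Apply this $n$ times, using~\eqref{eq:bound}. We obtain a constant $C''$ such that
\[
|f(T_s^nx)-f(x)|\leq C''|s|
\]
for all $|s|\leq1$ and all $x\in\cR$ with $\|x-x_0\|\leq1$. For fixed $s\neq0$, property (ii) shows that $f\circ T_s^n$ is defined and continuous near $x_0$. Thus the oscillation of $f$ at $x_0$ is at most $2C''|s|$. Letting $s$ tend to $0$, we see that $f$ has a limit at $x_0$. A function with a limit at every point of the closure of its domain extends continuously.
\end{proof}

\section{Compactification of the space of central charges}\label{sec:satake}

Write $\P\Omega=\Omega/\C^*$, and let $\P\ov\Omega=(\ov\Omega\setminus\{0\})/\C^*$ be its closure in $\P(V_\C)$. Put $d=\rho+1$ in case (S) and $d=n$ in case (P).

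\begin{lem}\label{lem:ball}
The space $\P\ov\Omega$ is a closed ball of dimension $2d$, with interior $\P\Omega$.
\end{lem}

\begin{proof}
We will find an affine chart $\C^d$ of $\P(V_\C)$, with suitable coordinates, in which $\P\Omega=\{\nu<1\}$. Here $\nu$ is continuous, positive away from the origin, and homogeneous of degree one for an action of $\R_{>0}$ with positive weights. This is enough. Indeed, each nonzero orbit meets both $\{\nu=1\}$ and the unit sphere exactly once, so $\{\nu\leq1\}$ is the cone over a sphere, and it is the closure of $\{\nu<1\}$.

In case (P), the Cayley transform identifies $\P\Omega$ with the monic polynomials of degree $n$ whose roots lie in the open unit disc. Take for $\nu$ the largest modulus of a root, and let $\R_{>0}$ act by scaling the roots.

In case (S), choose linear coordinates $(a,b,w)\in\C\times\C\times\C^\rho$ on $V_\C$ in which $q=2(ab-w\cdot w)$ and conjugation is $(a,b,w)\mapsto(\ov b,\ov a,\ov w)$. The vectors $\Re Z$ and $\Im Z$ span a positive plane if and only if $\langle Z,\ov Z\rangle>|q(Z)|$, that is,
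\[
|a|^2+|b|^2-2|w|^2>2|ab-w\cdot w|.
\]
This forces $|a|\neq|b|$, and we may assume that $|b|<|a|$ on $\Omega$. Set $a=1$, write $b=w\cdot w+z^2$, and put $\zeta=(w,z)\in\C^{\rho+1}$. The two inequalities become
\[
|\zeta\cdot\zeta|<1,\qquad 1-2|\zeta|^2+|\zeta\cdot\zeta|^2>0.
\]
They are equivalent to $\nu<1$, where $\nu^2=|\zeta|^2+\sqrt{|\zeta|^4-|\zeta\cdot\zeta|^2}$. This is a function of the coordinates $(w,z^2)$, to which we give the weights $1$ and $2$.
\end{proof}

In case (S), the inequalities on $\zeta$ define the Lie ball, which is the bounded symmetric domain of $\mathrm{SO}(2,\rho+1)$. So $\P\ov\Omega$ is the quotient of the closed Lie ball by $z\mapsto-z$.

\begin{lem}\label{lem:roots}
Let $Z\in\ov\Omega$, let $\beta\in N_\R$, and let $h\in N_\R$ be ample. The polynomial $t\mapsto Z(e^{\beta+th})$ is either zero or has no root in the open lower half-plane.
\end{lem}

\begin{proof}
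By Hurwitz's theorem we may assume $Z\in\Omega$. In case (P), the claim is the definition of $\Omega$. In case (S), the kernel of $Z$ in $\Lambda_\R$ is negative definite. So it contains neither the class of a point nor any $e^{\beta+th}$ with $t$ real, since these classes are isotropic. The polynomial therefore has degree $2$ and no real root. The triples $(Z,\beta,h)$ form a connected set, and for $(Z_0,0,H)$ both roots equal $i$.
\end{proof}

The next lemma plays the role of the fact, used in~\cite{Ha}, that a marked lattice is determined by the lengths of its integer vectors.

\begin{lem}\label{lem:lengths}
Let $Z,Z'\in\ov\Omega$ satisfy $|Z(e^\beta)|=|Z'(e^\beta)|$ for all $\beta\in N$. Then $Z'=cZ$ for some $c$ of modulus one.
\end{lem}

\begin{proof}
The function $\beta\mapsto|Z(e^\beta)|^2$ is a polynomial on $N_\R$, so it is determined by its values on the lattice $N$. The hypothesis therefore holds for all $\beta\in N_\R$. If $Z=0$, then $Z'=0$. Otherwise, let $U$ be the nonempty open set where $Z(e^\beta)\neq0$.

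Take $\beta\in U$ and $h$ ample, and let $p$ and $p'$ be the polynomials of Lemma~\ref{lem:roots} for $Z$ and $Z'$. They satisfy
\[
p(t)\,\ov{p(\ov t)}=p'(t)\,\ov{p'(\ov t)}.
\]
By Lemma~\ref{lem:roots}, the roots of this product in the open upper half-plane are those of $p$, with the same multiplicities. Its real roots are those of $p$, with doubled multiplicities. The same holds for $p'$, so $p'/p$ is constant.

Thus the derivative of $Z'(e^\beta)/Z(e^\beta)$ on $U$ vanishes in every ample direction. The ample cone is open in $N_\R$, so this ratio equals a constant $c$ on some nonempty open set. The corresponding classes $e^\beta$ span $\Lambda_\R$, whence $Z'=cZ$.
\end{proof}

Let $\ov{\Sigma}^{\mathcal S}$ be the closure in $\P(\Sym^2V)$ of the classes of the quadratic forms $|Z|^2=(\Re Z)^2+(\Im Z)^2$, for $Z\in\Omega$. It is a closed subset of the Satake compactification of the space of lattices marked by $\Lambda$, as described in~\cite{Ha}.

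\begin{pro}\label{pro:satake}
The map $[Z]\mapsto[\,|Z|^2\,]$ is a homeomorphism from $\P\ov\Omega$ onto $\ov{\Sigma}^{\mathcal S}$.
\end{pro}

\begin{proof}
It is continuous on a compact space in which $\P\Omega$ is dense. It is injective by Lemma~\ref{lem:lengths}.
\end{proof}

\section{Projected masses}\label{sec:proj}

We consider stability conditions $\sigma=(Z,\cP)$ on $D^b(A)$, in the sense of~\cite{Br1}, whose charge factors through $v$ and which have the \emph{support property}: there is a constant $K$ with $\|v(E)\|\leq K|Z(E)|$ for all semistable $E$. The group $\C$ acts freely on the space of these stability conditions. The element $\lambda$ multiplies $Z$ by $e^{-i\pi\lambda}$ and does not change Harder--Narasimhan filtrations.

From now on, \emph{$\Sigma$ is a connected component of this space such that $\sigma\mapsto Z$ is a covering map from $\Sigma$ onto $\Omega$.} We use the following published results.
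\begin{enumerate}
\item[(F1)] Such a component exists in case (S), by Bridgeland~\cite[Theorem~15.2]{Br2}. It exists in case (P) for $n=3$, by Bayer, Macr\`\i\ and Stellari~\cite[Theorem~9.1]{BMS}. Their domain is the component containing $Z_0$ of the set of charges whose kernel avoids the real twisted cubic, which is our $\Omega$.
\item[(F2)] Every numerical stability condition on an abelian variety is invariant under translations, and every line bundle is stable for it. See~\cite[Theorem~3.5.1]{Po1} and~\cite[\S2]{FLZ}.
\item[(F3)] For an exact triangle $E'\to E\to E''$, we have $m_\sigma(E)\leq m_\sigma(E')+m_\sigma(E'')$. See~\cite[Proposition~3.3]{Ik}. This is needed only in Section~\ref{sec:boundary}.
\end{enumerate}

By Lemma~\ref{lem:ball}, $\Omega\simeq\C^*\times\P\Omega$ with $\P\Omega$ an open ball. Since $\C$ acts freely on $\Sigma$, the covering $\Sigma\to\Omega$ is the universal one, and its deck group is generated by the shift $[2]$. In particular $\Sigma/\C=\P\Omega$.

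If $E$ has Harder--Narasimhan factors $E_j$ for $\sigma$, define its \emph{projected mass} by
\[
M_\sigma(E)=\sum_j|\Im Z(E_j)|.
\]

\begin{lem}\label{lem:local}
Let $\sigma\in\Sigma$ and $E\in D^b(A)$. There is a function $F$ on $V$, the maximum of finitely many linear forms, such that $M_\tau(E)=F(\Im W)$ for all $\tau=(W,\cQ)$ close enough to $\sigma$.
\end{lem}

\begin{proof}
Write $\sigma=(Z,\cP)$, and let $\varphi_j$ be the phase of $E_j$. Take $0<\varepsilon<1/8$ so small that the intervals $(\varphi_j-\varepsilon,\varphi_j+\varepsilon)$ are disjoint, and contain no integer except possibly $\varphi_j$. For $\tau$ close to $\sigma$, we have for all $\varphi$
\[
\cP(\varphi)\subset\cQ((\varphi-\varepsilon,\varphi+\varepsilon)),\qquad
\cQ(\varphi)\subset\cP((\varphi-\varepsilon,\varphi+\varepsilon)).
\]
Concatenating the $\tau$-filtrations of the $E_j$ then gives the $\tau$-filtration of $E$, so $M_\tau(E)=\sum_jM_\tau(E_j)$. If $\varphi_j\notin\Z$, then $M_\tau(E_j)=\pm\Im W(E_j)$, with a sign independent of $\tau$. After a shift, it remains to treat an object $E$ of the abelian category $\cP(1)$.

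By the support property, the $\sigma$-semistable objects $C$ with $|Z(C)|\leq2|Z(E)|$ have only finitely many classes. We may therefore shrink $\varepsilon$ so that every such $C$ with phase in $(1-2\varepsilon,1+2\varepsilon)$ has phase exactly $1$.

Let $G$ be a subobject of $E$ in $\cP(1)$. We claim that its $\tau$-factors lie in $\cP(1)$. Consider the $\sigma$-factors $C$ of all these $\tau$-factors. Their phases are in $(1-2\varepsilon,1+2\varepsilon)$, so $|Z(C)|\leq-2\Re Z(C)$. Their charges add up to $Z(G)$, so $|Z(C)|\leq2|Z(G)|\leq2|Z(E)|$. Hence they all have phase $1$, which proves the claim.

Cutting the $\tau$-filtration of $G$ at phase $1$ therefore gives an exact sequence in $\cP(1)$,
\[
0\to G_+\to G\to G_-\to0,
\]
with $G_+\in\cQ((1,1+\varepsilon))$ and $G_-\in\cQ((1-\varepsilon,1])$. This applies to $G=E$ as well. Since $\Hom(G_+,E_-)=0$, we have $G_+\subset E_+$. The quotient $E_+/G_+$ is an extension of $G_+[1]$ by $E_+$, so its $\tau$-phases exceed $1$. It lies in $\cP(1)$, so they are less than $1+\varepsilon$. Thus $\Im W(E_+/G_+)\leq0$, while $\Im W(G_-)\geq0$. It follows that
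\[
\Im W(G)\geq\Im W(G_+)\geq\Im W(E_+),
\]
with equality for $G=E_+$. We conclude that
\[
M_\tau(E)=\Im W(E)-2\Im W(E_+)=\max_{G\subset E}\big(\Im W(E)-2\Im W(G)\big).
\]
The subobjects $G$ do not depend on $\tau$, and they have finitely many classes.
\end{proof}

\begin{pro}\label{pro:projected}
For every $E$, there is a continuous function $x\mapsto M_x(E)$ on $\ov\cR$, positively homogeneous of degree one, such that $M_\sigma(E)=M_{\Im Z}(E)$ for all $\sigma=(Z,\cP)\in\Sigma$.
\end{pro}

\begin{proof}
The function $\sigma\mapsto M_\sigma(E)$ is invariant under $[2]$, so it descends to $\Omega$. By Lemma~\ref{lem:local}, it is locally constant on the fibres of $\Im:\Omega\to\cR$. These are connected by Lemma~\ref{lem:fibres}, so the function descends to $\cR$. The map $\Im$ is open, so Lemma~\ref{lem:local} also shows that the resulting function is locally convex. It is nonnegative and homogeneous, and Proposition~\ref{pro:extension} applies.
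\end{proof}

\section{Comparison with the Satake compactification}

If $Z\in\ov\Omega$, then $\Im(e^{i\theta}Z)\in\ov\cR$ for every real $\theta$. We can therefore define
\begin{equation}\label{eq:crofton}
m_Z(E)=\frac14\int_0^{2\pi}M_{\Im(e^{i\theta}Z)}(E)\,d\theta .
\end{equation}

\begin{lem}\label{lem:mass}
For every $E$, the function $Z\mapsto m_Z(E)$ is continuous on $\ov\Omega$, and $m_{cZ}=|c|\,m_Z$ for $c\in\C^*$. If $\sigma\in\Sigma$ has charge $Z$, then $m_Z=m_\sigma$. For every $Z\in\ov\Omega$ and every line bundle $L$, we have $m_Z(L)=|Z(L)|$.
\end{lem}

\begin{proof}
The first sentence follows from Proposition~\ref{pro:projected}. Rotating $\sigma$ does not change Harder--Narasimhan factors, and every complex number $z$ satisfies Crofton's identity
\[
|z|=\frac14\int_0^{2\pi}|\Im(e^{i\theta}z)|\,d\theta .
\]
Summing over the factors gives $m_Z=m_\sigma$. The last assertion holds on $\Omega$ by (F2), hence on $\ov\Omega$ by continuity.
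\end{proof}

Let $\mathrm{Aut}_\Sigma$ be the group of autoequivalences of $D^b(A)$ that act on $\Lambda$ and preserve $\Sigma$. It acts continuously on $\ov{\Sigma}^{\mathcal T}$ and on $\ov{\Sigma}^{\mathcal S}$.

\begin{thm}\label{thm:main}
The map $[Z]\mapsto[m_Z]$ is a homeomorphism from $\P\ov\Omega$ onto $\ov{\Sigma}^{\mathcal T}$ that extends $\mu$. Consequently:
\begin{enumerate}
\item $\ov{\Sigma}^{\mathcal T}$ is a closed ball of dimension $2d$, and $\mu$ is a homeomorphism onto its interior;
\item the compactifications $\ov{\Sigma}^{\mathcal T}$ and $\ov{\Sigma}^{\mathcal S}$ are $\mathrm{Aut}_\Sigma$-isomorphic;
\item the compactification is unchanged if $S$ is replaced by any subset containing a line bundle of each class in $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S'\subset S$ be a subset as in the third assertion; the case $S'=S$ is allowed. The classes $e^\beta$, for $\beta\in N$, span $\Lambda_\R$. So by Lemma~\ref{lem:mass}, the restriction of $m_Z$ to $S'$ is nonzero whenever $Z\neq0$. The same lemma shows that we obtain a continuous map
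\[
\P\ov\Omega\longrightarrow\P(\R_+^{S'}),
\]
which on $\P\Omega=\Sigma/\C$ is the map given by masses.

Suppose that $Z$ and $Z'$ have the same image. After rescaling $Z'$, we have $|Z(e^\beta)|=|Z'(e^\beta)|$ for all $\beta\in N$. Then $[Z]=[Z']$ by Lemma~\ref{lem:lengths}. Our map is thus a continuous injection from a compact space to a Hausdorff space. It is therefore a homeomorphism onto its image, and this image is the closure of the image of $\P\Omega$.

This proves the main statement and the third assertion. The first follows from Lemma~\ref{lem:ball}. Proposition~\ref{pro:satake} gives the homeomorphism in the second. It is equivariant on the dense subset $\Sigma/\C$, hence everywhere.
\end{proof}

Together with (F1), this proves the first two theorems of the introduction. As in Thurston's classification of mapping classes, Brouwer's fixed point theorem now applies.

\begin{cor}
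Every $\Phi\in\mathrm{Aut}_\Sigma$ either fixes a point of $\Sigma/\C$, or multiplies some boundary mass function by a positive constant. \qed
\end{cor}

\section{Stratification of the boundary}\label{sec:boundary}

\subsection{Description of the strata}

In case (P), Theorem~\ref{thm:main} identifies $\ov{\Sigma}^{\mathcal T}$ with the $n$th symmetric power of the closed upper half-plane $\mathbb H\cup\P^1(\R)$. Counting the roots that lie in $\P^1(\R)$ gives
\[
\ov{\Sigma}^{\mathcal T}=\bigsqcup_{k=0}^n\Sym^{n-k}(\mathbb H)\times\Sym^k(\P^1(\R)).
\]
The stratum $k=0$ is $\Sigma/\C$.

In case (S), let $\Pi_Z\subset V$ be the span of $\Re Z$ and $\Im Z$. Recall the coordinates $a$ and $b$ from the proof of Lemma~\ref{lem:ball}.

\begin{pro}
In case (S), a charge $Z$ belongs to $\ov\Omega$ if and only if $\Pi_Z$ is positive semidefinite and $|b|\leq|a|$. So the boundary is the disjoint union of the sets on which $\Pi_Z$ is respectively a plane with one-dimensional radical, a totally isotropic plane, a positive line, and an isotropic line. The second set is empty if $\rho=1$.
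\end{pro}

\begin{proof}
The two conditions are closed and hold on $\Omega$. Conversely, let $P$ be the positive plane $\{w=0\}$ of $V$. A positive semidefinite subspace is contained in the graph of a linear map $u:P\to P^\perp$ of norm at most one. So $Z=Y+u(Y)$, where $Y\in P_\C$ has the same coordinates $a,b$ as $Z$. Approximate $Y$ by elements $Y'$ with $|b|<|a|$. For $0<s<1$, the charges $Y'+s\,u(Y')$ lie in $\Omega$, and they approximate $Z$.
\end{proof}

In both cases, formula~\eqref{eq:crofton} shows that the mass function of a real charge $x$ is the projected mass $M_x$. Here we use that $M_{-x}=M_x$, which follows from invariance under the shift. Every other point of the compactification is an average of these functions over a circle.

\subsection{The large volume point}

The rank function is a point of $\ov\Omega$, since it is a limit of multiples of the charges $-\int e^{-itH}\ch$ as $t\to\infty$.

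\begin{thm}
For every $E\in D^b(A)$, we have $m_{\rk}(E)=\sum_j\rk\cH^j(E)$.
\end{thm}

\begin{proof}
Put $m=m_{\rk}$. By continuity, (F2) and (F3), the function $m$ is invariant under shifts and translations, additive on direct sums, and subadditive on triangles. It equals $1$ on line bundles. In particular, two objects have the same mass if there is a morphism between them whose cone has mass zero.

We show by induction on $e<n$ that $m$ vanishes on sheaves whose support has dimension at most $e$. Assume this in dimension less than $e$; for $e=0$ there is nothing to assume. Let $Y$ be an integral subvariety of dimension $e$. Since $Y\neq A$, we can choose $k$ distinct translates $Y_1,\dots,Y_k$ of $Y$, for any $k$.

For $l$ large, the ideal of their union becomes globally generated after twisting by $\OO(lH)$. Then $n-e$ general sections cut out a complete intersection $X$, which coincides with $Y_i$ at the generic point of each $Y_i$. The Koszul resolution of $\OO_X$ involves $2^{n-e}$ line bundles, so $m(\OO_X)\leq2^{n-e}$.

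Let $X'$ be the union of the other components of $X$, with the scheme structure induced at their generic points. The kernel and cokernel of $\OO_X\to\OO_{X'}\oplus\bigoplus_i\OO_{Y_i}$ have dimension less than $e$. Hence
\[
k\,m(\OO_Y)\leq m(\OO_X)\leq2^{n-e}.
\]
As $k$ is arbitrary, $m(\OO_Y)=0$. By the induction hypothesis, $m$ then vanishes on every ideal sheaf of $Y$. Every sheaf of dimension at most $e$ has a finite filtration whose quotients are ideal sheaves on integral subvarieties of dimension at most $e$. This completes the induction.

Now let $E$ be arbitrary, and put $r_j=\rk\cH^j(E)$. For $l$ large, Serre's theorems show that the sheaves $\cH^j(E)(lH)$ are globally generated, and that their sections lift to morphisms $\OO(-lH)[-j]\to E$. Choose sections that form a basis at the generic point. We obtain a morphism
\[
\bigoplus_j\OO(-lH)^{\oplus r_j}[-j]\longrightarrow E
\]
whose cone has torsion cohomology, hence mass zero. Therefore $m(E)=\sum_jr_j$.
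\end{proof}

Equivalently, $m_{\rk}(E)=\sum_j\dim\Hom(E,\OO_p[j])$ for a general point $p\in A$. This is the analogue of the Hom functionals of~\cite{BDL}, which are dense in the boundary in type $A_2$. On an abelian surface, its images under autoequivalences are not dense. They lie in the closed stratum of isotropic lines, which has dimension $\rho$ in a sphere of dimension $2\rho+1$.

\end{document}
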